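\documentclass{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{Gaps in the cycle spectrum of $4$-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{cycle spectrum} of a graph is the set of its cycle lengths. Bondy conjectured in 1973 that the cycle spectrum of an $n$-vertex $4$-connected planar graph misses at most one of $3,\dots,n$. For general $k\le n$, such a graph was only known to have a cycle of length between $k$ and $2k+3$. We prove an approximate form of Bondy's conjecture: for every $k\le n$ there is a cycle of length between $k$ and $k+O(k^{5/6})$.
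\end{abstract}

\section{Introduction}

The \emph{cycle spectrum} of a graph is the set of lengths of its cycles, and an $n$-vertex graph is \emph{pancyclic} if its cycle spectrum is $\{3,\dots,n\}$. Tutte \cite{Tutte} proved that $4$-connected planar graphs are Hamiltonian. They need not be pancyclic, since the line graph of the dodecahedron has no $4$-cycle. Bondy \cite{Bondy} conjectured that they miss at most one length, and Malkevitch \cite{Malkevitch} conjectured that they are pancyclic whenever they contain a $4$-cycle.

Few lengths are known to occur in every $n$-vertex $4$-connected planar graph. Euler's formula gives a triangle, and cycles of lengths $5$ and $6$ exist by \cite{WangLih} and \cite{FJMS}. Work of Tutte \cite{Tutte}, Thomas and Yu \cite{ThomasYu}, Sanders \cite{Sanders}, Chen, Fan, and Yu \cite{CFY}, and Cui, Hu, and Wang \cite{CHW} gives the lengths $n,n-1,\dots,n-7$ that are at least $3$. Lo \cite{Lo} found a few more lengths next to $n/2$. Mohar and Shantanam \cite{MS} showed that there are at least $n/2$ different lengths in all.

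These results leave open how close one can come to an arbitrary prescribed length $k$. For $3$-connected planar graphs the answer is known. Building on work of Merker \cite{Merker} on cubic graphs, Cui and Lo \cite{CuiLo} proved that for $k\ge5$ every $3$-connected planar graph of circumference at least $k$ has a cycle of length between $k$ and $2k+3$, and that $2k+3$ is best possible. To our knowledge, no better bound valid for all $k$ was known for $4$-connected planar graphs, although Bondy's conjecture predicts $k+1$. We show that this prediction is asymptotically correct.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all integers $3\le k\le n$, every $n$-vertex $4$-connected planar graph has a cycle of length between $k$ and $k+Ck^{5/6}$.
\end{theorem}

The error term depends only on $k$. So the worst ratio between consecutive large cycle lengths, which tends to $2$ for $3$-connected planar graphs, tends to $1$ for $4$-connected ones. Theorem \ref{main} does not prove the conjecture of Bondy or that of Malkevitch, as it does not produce a cycle of length exactly $k$.

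The proof groups faces into connected regions, bounds the perimeter of each region, and applies Euler's formula. This outline goes back to Merker \cite{Merker} and Cui and Lo \cite{CuiLo}. For triangular faces, the same grouping is used in planar Tur\'an problems \cite{GGMPX,SWY}. Our main contribution is the perimeter bound (Lemma \ref{lem:clean}), which holds even though a single face of a region may be much longer than the gap. We also use Tutte's theorem and a bound on weak coloring numbers from \cite{HOQRS}.

All graphs are finite and simple. We write $|P|$ for the number of edges of a path or cycle $P$, and $xPy$ for the subpath of a path $P$ between $x$ and $y$. Plane graphs are drawn on the sphere, and we identify a face of a $2$-connected plane graph with its boundary cycle. Two faces are \emph{adjacent} if they share an edge, and connectivity of a set of faces refers to this adjacency. In a $3$-connected plane graph every face is an induced non-separating cycle, and two faces that meet do so in a single vertex or a single edge.

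A \emph{disc} $D$ is the set of faces on one side of a cycle. This cycle is its \emph{boundary} $\partial D$. The vertices and edges of $D$ are those of its faces, and they form a $2$-connected graph. A \emph{crossing path} of $D$ is a path with distinct ends on $\partial D$ that otherwise lies in the interior of $D$. It divides $D$ into two discs, its \emph{sides}. An \emph{ear} of $D$ is a face $F\in D$ such that $F\cap\partial D$ is a path with at least one edge. In this case $D-F$ is a disc.

\section{Proof strategy and holes}\label{sec:strategy}

It suffices to prove Theorem \ref{main} for $k\ge10^{18}$, with $C=1000$. Indeed, for smaller $k$ we can use a Hamiltonian cycle if $n\le10^{18}$, and the cycle found for $10^{18}$ otherwise, at the cost of increasing $C$.

From now on, fix $k\ge10^{18}$ and let
$$t=1000k^{5/6}\qquad\text{and}\qquad s=\lceil 1000k/t\rceil.$$
Then $t\le k$ and $s\le1001k/t$, and so
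\begin{equation}\label{eq:parameters}
s\ge1000,\qquad k/s\le t/1000,\qquad t\ge100s^5.
\end{equation}
Suppose for a contradiction that $G$ is a $4$-connected plane graph with at least $k$ vertices and no cycle of length in $[k,k+t]$. Each cycle of $G$ is then either \emph{short}, of length less than $k$, or \emph{long}, of length more than $k+t$. We call a face \emph{small} if its length is at most $t/100$, and \emph{large} otherwise.

We will set aside the long faces, together with the large faces whose surroundings are too crowded. The following definition is needed to say what this means.

\begin{definition}
A \emph{pocket} at a face $F$ is a disc that does not contain $F$ and whose boundary has length at most $s$ and contains a vertex of $F$. For a set $\cS$ of faces, let $\pi(F,\cS)$ be the maximum number of pairwise vertex-disjoint pockets at $F$ that each contain a member of $\cS$.
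\end{definition}

\begin{definition}
Start with the set $\cH$ consisting of all long faces and all large faces that are adjacent to at least $t/100$ large faces. As long as some large face $F\notin\cH$ satisfies $\pi(F,\cH)\ge t/100$, add $F$ to $\cH$. The members of the final set $\cH$ are the \emph{holes}. A disc is \emph{clean} if it contains no hole.
\end{definition}

Note that every hole is large. The central step is to show that every clean disc has a short boundary. From this and Euler's formula we deduce that the holes have average length at most $k+6$. We also deduce that nearly all holes are long. These two facts force $\cH=\emptyset$, and then a Hamiltonian cycle is the long boundary of a clean disc.

Section \ref{sec:discs} collects properties of faces and discs, and Section \ref{sec:pockets} bounds the number of pockets. We treat clean discs in Section \ref{sec:clean} and count the holes in Section \ref{sec:main}. Section \ref{sec:future} lists some remaining questions.

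\section{Faces and Discs}\label{sec:discs}

Our first lemma shows that the faces adjacent to a given face provide independent detours.

\begin{lemma}\label{lem:faces}
Let $F$ be a face of $G$, and for each edge $e$ of $F$ let $g_e$ be the other face containing $e$.
\begin{enumerate}[$(i)$]
\item If $e$ and $e'$ are distinct edges of $F$, then $g_e\cap g_{e'}=e\cap e'$.
\item Let $P$ be a path in $F$ with at least one edge. The faces other than $F$ that contain an edge or an inner vertex of $P$ form a disc, and its boundary has length more than $\sum_{e\in E(P)}(|g_e|-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_e\cap F=e$, so $g_e\ne g_{e'}$. If $e$ and $e'$ share a vertex $v$, then $g_e$ and $g_{e'}$ share no edge at $v$, because $v$ has degree at least four. So they meet only in $v$. Now let $e=uv$ and $e'=u'v'$ be disjoint, with $u,v,u',v'$ in this order on $F$. If $g_e$ and $g_{e'}$ had a common vertex $x$, then a closed curve through $F,v,g_e,x,g_{e'},v'$ would show that $\{v,x,v'\}$ separates $u$ from $u'$. This proves $(i)$.

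Call an edge with exactly one end on $F$ a \emph{spoke}. Each vertex of $F$ is on at least two spokes. Every other face meeting $F$ is bounded by two consecutive spokes, a vertex or an edge of $F$, and a path in $G-V(F)$. This path has at least one edge if the face meets $F$ in just a vertex. Together these paths form a closed walk of length at least $|F|$.

Suppose that this walk visits some vertex $x$ twice. Draw a closed curve from $x$ through a face at the first visit to a vertex of $F$, then across $F$ if necessary, and back to $x$ through a face at the second visit. The curve meets $G$ in at most three vertices and has vertices of the walk on both sides, a contradiction. So the walk is a cycle.

The faces in $(ii)$ are therefore bounded by $P$, two spokes, and a subpath of this cycle. It is a subpath because a face between two spokes at an end of $P$ is not included. Each edge $e$ of $P$ contributes $|g_e|-3$ edges to the subpath, and each inner vertex contributes at least one. So the boundary has length at least $|P|+2+\sum_e(|g_e|-3)+(|P|-1)$, which gives $(ii)$.
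\end{proof}

\begin{lemma}\label{lem:ears}
Each side of a crossing path of a disc $D$ contains an ear of $D$. In particular, a disc with at least two faces has at least two ears.
\end{lemma}

\begin{proof}
Let $D_1$ be a side and let $P=\partial D_1\cap\partial D$. We use induction on $|P|$. Take a face $F\in D_1$ with an edge on $P$. If $F$ is not an ear, then $F\cap P$ is disconnected. Two components that are consecutive along $P$ are joined by a crossing path in $F$ that cuts off a disc $D_2\subseteq D_1-F$. This disc meets $\partial D$ in a proper subpath of $P$, so it contains an ear by induction. The last statement follows because a disc with at least two faces has a crossing path.
\end{proof}

\begin{lemma}\label{lem:long path}
Let $W$ be a disc with $N$ vertices and $|\partial W|\le s$. Then any two distinct vertices of $W$ are joined by a path in $W$ of length at least $N/(2s)$.
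\end{lemma}

\begin{proof}
Let $\ell=|\partial W|$. The vertices of $\partial W$ cut a Hamiltonian cycle of $G$ into $\ell$ paths. If $N>\ell$, one of them is a crossing path of $W$ with at least $(N-\ell)/\ell$ inner vertices. So in all cases $W$ contains a cycle of length at least $N/s$. Join the two given vertices to this cycle by disjoint paths in $W$, and use the longer of the two arcs between their ends.
\end{proof}

The next lemma will let us pass from discs to arbitrary connected sets of faces. If $\cR$ is a connected set of faces, then a \emph{window} of $\cR$ is a component of the set of remaining faces. We write $c(\cR)$ for the number of windows. Each window is a disc, since it and its complement are both connected.

\begin{lemma}\label{lem:cutting}
Let $\cR$ be a nonempty connected set of faces that does not contain all faces. Then $\cR$ can be partitioned into at most $c(\cR)$ discs.
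\end{lemma}

\begin{proof}
We use induction on $|\cR|$. Let $D$ be a maximal disc contained in $\cR$, and let $E$ be the complementary disc. We may assume that $D\ne\cR$. Let $\cR_1,\dots,\cR_q$ be the components of $\cR\setminus D$, and choose $f_j\in\cR_j$ adjacent to a face of $D$. By maximality, no member of $\cR$ is an ear of $E$. So $f_j\cap\partial E$ is disconnected, and $E-f_j$ has at least two components, each of which is a side of a crossing path of $E$.

Call the components of $E\setminus\{f_1,\dots,f_q\}$ \emph{zones}, and fix one zone $Y_0$. The faces $f_j$ are pairwise non-adjacent, so each $f_j$ is adjacent to a zone $Y_j$ that it separates from $Y_0$ in $E$. If $Y_i=Y_j$ with $i\ne j$, then a path of faces from $Y_0$ to this zone could skip the later of $f_i$ and $f_j$, which is impossible. So there are at least $q+1$ zones.

Call a window of $\cR$ \emph{shared} if it is adjacent to $D$ or to two of the sets $\cR_j$. Each window lies in a single zone. A zone adjacent to only one $f_j$ contains an ear of $E$ by Lemma \ref{lem:ears}, and this ear lies in a window adjacent to $D$. If a zone is adjacent to both $f_i$ and $f_j$, take a path of faces from $f_i$ to $f_j$ through it. Just after its last face in $\cR_i$, this path enters a shared window. So at least $q+1$ windows are shared.

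The complement of $\cR_j$ has one component containing $D$, the other sets $\cR_i$, and all shared windows. Its other components are the windows of $\cR$ that are adjacent only to $\cR_j$. Hence
$$\sum_{j=1}^q c(\cR_j)\le q+c(\cR)-(q+1)=c(\cR)-1,$$
and the lemma follows by induction.
\end{proof}

\section{Pockets}\label{sec:pockets}

In this section we show that a typical face has few disjoint pockets containing other given faces. We use the following theorem of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz.

\begin{theorem}[\cite{HOQRS}]\label{thm:wcol}
The vertices of every planar graph have a linear order with the following property. For a vertex $v$, let $R(v)$ be the set of vertices $u$ such that $u$ is the least vertex of some $v$-$u$ path of length at most $s$. Then $|R(v)|\le\binom{s+2}{2}(2s+1)$.
\end{theorem}

\begin{lemma}\label{lem:pockets}
Every set $\cS$ of faces satisfies $\sum_{F\in\cS}\pi(F,\cS)\le100s^4|\cS|$.
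\end{lemma}

\begin{proof}
We may assume that $|\cS|\ge2$. Let $\Gamma$ be the planar graph obtained from $G$ by adding each face as a new vertex, adjacent to the vertices on that face. Let $T$ be a tree in $\Gamma$ that contains $\cS$ and has as few edges as possible. Its leaves belong to $\cS$. So the members of $\cS$ and the vertices of degree at least three cut $T$ into fewer than $2|\cS|$ paths, which we call \emph{segments}. Let $X$ be the set of vertices that lie within distance $s$ of an end of a segment, measured along that segment. Then $|X|\le8s|\cS|$.

For each $F\in\cS$, fix $\pi(F,\cS)$ disjoint pockets as in the definition. The boundary of each separates $F$ from another member of $\cS$, so it contains a vertex $x$ of $T$. Following this boundary gives an $F$-$x$ path $Q$ in $\Gamma$ of length at most $s$. The paths chosen for a given $F$ meet only in $F$.

We claim that $x\in X$. If not, then $x$ divides a segment into two parts, each of length more than $s$. One of these parts lies on the $x$-$F$ path of $T$. Replacing it with $Q$ gives a connected subgraph that contains $\cS$ and has fewer edges than $T$, a contradiction.

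Order $\Gamma$ as in Theorem \ref{thm:wcol}, so that $|R(v)|\le9s^3$ for every $v$. The least vertex $u$ of $Q$ lies in $R(F)\cap R(x)$. For each $F$, at most $9s^3$ of its paths have $u\ne F$, since these vertices $u$ are distinct. The paths with $u=F$ give distinct pairs $(F,x)$ with $x\in X$ and $F\in R(x)$. So there are at most $9s^3(|\cS|+|X|)\le100s^4|\cS|$ paths in all.
\end{proof}

We use this to assign ranks $1,2,\dots$ to the large faces that are not holes. If $\cS$ is the set of those not yet ranked, give the next rank to a face $F\in\cS$ with $\pi(F,\cS)\le100s^4$. Say that a face is \emph{forbidden for $F$} if it is a hole or has greater rank than $F$. Since $\pi(F,\cH)<t/100$ and $100s^4\le t/100$, we have the following.

\begin{lemma}\label{lem:forbidden}
Let $F$ be a large face that is not a hole. In any family of pairwise vertex-disjoint pockets at $F$, at most $t/50$ contain a face that is forbidden for $F$.
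\end{lemma}

\section{Clean Discs}\label{sec:clean}

We can now prove the key lemma. We remove one ear from a minimal counterexample and try to win back the lost length, partly along a second ear and partly in the space that the removed ear has freed. If this fails, then three stretches of the boundary run side by side, and reconnecting them gives a smaller counterexample.

\begin{lemma}\label{lem:clean}
The boundary of every clean disc is short.
\end{lemma}

\begin{proof}
Define the \emph{weight} of a clean disc to be the sum of $2^{\operatorname{rank}(F)}$ over its large faces $F$. Suppose that the lemma is false. Among clean discs with a long boundary, choose $D$ with minimum weight, then with the fewest vertices, and then with the fewest faces. Let $Z=\partial D$. Since long faces are holes, $D$ has at least two faces, and so it has at least two ears.

\begin{claim}\label{claim:ears}
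Every ear of $D$ meets $Z$ in a path of length more than $t$. Moreover, $|Z|<2k$, and the ends of every crossing path of $D$ are at distance more than $t$ on $Z$.
\end{claim}

\begin{proof}
If $F$ is an ear, then $\partial(D-F)$ is short by the choice of $D$. So $|F\cap Z|>t$. The face $F$ is also short, so $|Z|<2k$. The last statement follows from Lemma \ref{lem:ears}.
\end{proof}

Let $F$ and $F'$ be distinct ears of $D$, and let $A=F\cap Z$ and $A'=F'\cap Z$. Both faces are large and are not holes. For an edge $e$ of $Z$, let $g_e$ be the face outside $D$ that contains $e$. An edge of a path is a \emph{middle edge} if both of its ends are inner vertices. A middle edge $e$ of $A$ is \emph{free} if $g_e$ is small and every vertex of $g_e$ on $Z$ is an end of $e$ or an inner vertex of $A'$. Free edges of $A'$ are defined in the same way, with $A$ and $A'$ interchanged. Let $\phi$ and $\phi'$ be the numbers of free edges of $A$ and $A'$. By symmetry we may assume that $\phi\le\phi'$.

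Let $Z_0=\partial(D-F)$, and let $B$ be the path formed by the edges of $Z$ not in $A$. Thus $A'\subseteq B\subseteq Z_0$. Direct $A$ and $B$ so that they start at the same vertex. Let $u_1v_1,\dots,u_rv_r$ be, in order along $A$, the middle edges $e$ of $A$ that are not free and have $g_e$ small. Write $g_i=g_{u_iv_i}$. Since $F$ is adjacent to fewer than $t/100$ large faces,
\begin{equation}\label{eq:A}
|A|\le\phi+r+t/100+2.
\end{equation}

Each $g_i$ meets $A$ only in $u_iv_i$, and it contains an inner vertex of $B$ that is not an inner vertex of $A'$. Follow the boundary of $g_i$ from $u_i$, away from $v_i$, until it first returns to $Z$. This gives a path $L_i$ from $u_i$ to a vertex $x_i$ of $B$. Starting from $v_i$ instead gives a path $R_i$ from $v_i$ to a vertex $y_i$ of $B$. By planarity and Lemma \ref{lem:faces}$(i)$, the paths $L_i$ are pairwise disjoint, and
$$x_1\le y_1<x_2\le y_2<\dots<x_r\le y_r$$
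in the order of $B$.

For $1\le i<r$, let $W_i$ be the disc outside $D$ bounded by $L_i$, $u_iAu_{i+1}$, $L_{i+1}$, and $x_iBx_{i+1}$. Note that $W_i$ and $W_j$ are vertex-disjoint when $|i-j|\ge2$. Also let
$$Q_i=R_i\cup v_iAu_{i+1}\cup L_{i+1}\qquad\text{and}\qquad B_i=y_iBx_{i+1},$$
and let $U_i\subseteq W_i$ be the disc bounded by $Q_i\cup B_i$. The paths $Q_i$ are internally disjoint from $Z_0$ and from each other. Call an index $i$ \emph{regular} if
\begin{enumerate}[$(a)$]
\item $|\partial W_i|\le s$, so that $W_i$ is a pocket at $F$,
\item $W_i$ contains no face that is forbidden for $F$, and
\item $x_iBx_{i+1}$ contains no edge of $A'$.
\end{enumerate}

\begin{claim}\label{claim:regular}
At most $36k/s+t/25+3$ indices are not regular.
\end{claim}

\begin{proof}
Since $|Z|<2k$, at most $12k/s$ indices satisfy $|u_iAu_{i+1}|+|x_iBx_{i+1}|>s/6$. Consider the other indices $i$ for which $|L_{i+1}|>s/3$. Starting from the short cycle $Z_0$, replace $B_i$ with $Q_i$ for these indices one at a time. Each replacement increases the length by at least $s/6$ and by at most $2t/100+s/6<t$. So the cycle stays short, and there are at most $6k/s$ such indices. If $i>1$ and neither $i-1$ nor $i$ is among the at most $18k/s$ indices counted so far, then $|\partial W_i|\le s/6+2s/3$. Hence $(a)$ fails for at most $36k/s+1$ indices.

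By Lemma \ref{lem:forbidden}, applied separately to odd and even indices, at most $t/25$ indices satisfy $(a)$ but not $(b)$.

Finally, choose in each $x_iBy_i$ a vertex that is not an inner vertex of $A'$. Let $j$ be the number of chosen vertices that come no later than the first vertex of $A'$. The others come no earlier than its last vertex, so $(c)$ can fail only for $i\in\{j,j+1\}$.
\end{proof}

A sum of distinct powers of two, each less than $2^{\operatorname{rank}(F)}$, is less than $2^{\operatorname{rank}(F)}$. So the choice of $D$ implies the following.
\begin{itemize}
\item[$(*)$] If a disc is obtained from $D-F$ by adding small faces and faces of discs $W_i$ with $i$ regular, then its boundary is short.
\end{itemize}

\begin{claim}\label{claim:size}
There are at most $2k/s$ regular indices $i$ for which $W_i$ has at least $4s^2$ vertices.
\end{claim}

\begin{proof}
For each such index, Lemma \ref{lem:long path} gives an $x_i$-$x_{i+1}$ path in $W_i$ of length at least $2s$. Substitute this path for $x_iBx_{i+1}$ in $Z_0$, for all such indices of one parity. Each substitution adds at least $s$ to the length, and the resulting cycle bounds a disc as in $(*)$. So each parity occurs at most $k/s$ times.
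\end{proof}

Call a regular index $i$ \emph{tight} if $W_i$ has fewer than $4s^2$ vertices and $B_i$ has an inner vertex $w_i$ all of whose edges belong to $D$.

\begin{claim}\label{claim:tight}
There are at least $t/2$ tight indices.
\end{claim}

\begin{proof}
The path $Q_i$ is a crossing path of the disc complementary to $D-F$, and $U_i$ is one of its sides. By Lemma \ref{lem:ears}, some face $f_i\in U_i$ meets $Z_0$ in a subpath of $B_i$ with at least one edge. If this subpath has an inner vertex, then that vertex can serve as $w_i$. Let $\psi$ be the number of regular indices for which the subpath is a single edge.

Consider these $\psi$ faces $f_i$ together with the $\phi'$ faces $g_e$, where $e$ is a free edge of $A'$. Each of them meets $Z_0$ in exactly one edge, and these edges are distinct by $(c)$. We check that no two of them share a vertex outside $Z_0$. For two faces of the form $g_e$ this is Lemma \ref{lem:faces}$(i)$ for $F'$. A vertex of $U_i$ outside $Z_0$ lies only on faces in $U_i\cup\{g_i,g_{i+1},F\}$. This set contains no $f_j$ with $j\ne i$. It also contains no $g_e$ with $e$ a free edge of $A'$, because $e\notin E(B_i)$ and $g_e$ meets $B$ only in inner vertices of $A'$.

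So adding all of these faces to $D-F$ gives a disc, and each face lengthens the boundary by at least one. By $(*)$,
$$k>|Z_0|+\phi'+\psi>k+t-|A|+\phi+\psi.$$
Together with \eqref{eq:A}, this gives $r-\psi>0.99t-2$. By \ref{claim:regular}, \ref{claim:size}, and \eqref{eq:parameters}, the number of tight indices is at least
$$(r-1)-\psi-38k/s-t/25-3\ge0.9t-6\ge t/2,$$
as claimed.
\end{proof}

Let $i$ be tight, and let $h_i$ and $h_i'$ be the faces of $D$ containing the two edges of $Z$ at $w_i$. These two edges lie on a common face outside $D$, so $h_i$ and $h_i'$ meet only in $w_i$ by Lemma \ref{lem:faces}$(i)$. Follow the boundary of $h_i$ from $w_i$ into the interior of $D$ until it first returns to $Z$. This gives a crossing path of $D$ from $w_i$ to a vertex $p_i$. In the same way, $h_i'$ gives a crossing path from $w_i$ to a vertex $p_i'\ne p_i$. Both $p_i$ and $p_i'$ lie on $B$, since no crossing path ends at an inner vertex of $A$.

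Partition $V(B)$ into at most $s$ subpaths of length at most $t/4$, and let $N=4s^2+4$. We have $t/2\ge s^2N$ by \eqref{eq:parameters}. So by \ref{claim:tight} there are two of these subpaths, $I$ and $J$, and $N$ tight indices $i$ with $w_i\in V(I)$ and $p_i\in V(J)$. By \ref{claim:ears}, $I\ne J$. Name these $N$ vertices $w_i$ as $z_1,\dots,z_N$, in order of decreasing distance from $J$ along $B$. Let $P_j$ be the crossing path that joins $z_j$ to $J$. Let $D_1$ be the side of $P_1$ that contains $F$, and let $D_2$ be the side of $P_{N-1}$ that does not contain $F$. The vertices $z_2,\dots,z_{N-2}$ belong to neither disc.

We claim that $D_1$ and $D_2$ are vertex-disjoint. Let $z_2=w_i$. Draw one curve from $z_2$ to $p_i$ through the interior of $h_i$, and another from $z_2$ to $p_i'$ through the interior of $h_i'$. Neither $p_i$ nor $p_i'$ is on $I$, by \ref{claim:ears}, so each curve separates $z_1$ from $z_{N-1}$ in $D$. The faces $h_i$ and $h_i'$ contain $z_2$, so they are not in $D_1\cup D_2$. Hence $D_1$ and $D_2$ lie on opposite sides of each curve. A common vertex would lie on both curves and so would equal $z_2$, which proves the claim.

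Now let $z_N=w_j$ and consider $W_j$. It meets $D$ in the two paths $u_jAu_{j+1}$ and $x_jBx_{j+1}$, each of which has at least one edge. The first lies on $\partial D_1$. The second contains $z_N$ and none of $z_1,\dots,z_{N-1}$. It does not reach $J$, since it has length at most $s$ while $z_N$ is at distance more than $3t/4$ from $J$. So it lies on $\partial D_2$. Therefore
$$D^*=D_1\cup W_j\cup D_2$$
is a disc.

The disc $W_j$ has fewer than $4s^2\le t/100$ vertices, so all of its faces are small. Thus $D^*$ is clean and its weight is at most that of $D$. It has fewer vertices than $D$, because it omits the $N-3>4s^2$ vertices $z_2,\dots,z_{N-2}$. Its boundary contains every edge of $Z$ outside $I$, $J$, and $\partial W_j$, so
$$|\partial D^*|\ge|Z|-t/2-s>k.$$
Hence $\partial D^*$ is long, contrary to the choice of $D$.
\end{proof}

\section{The Main Proof}\label{sec:main}

It remains to count the holes. By Tutte's theorem $G$ has a Hamiltonian cycle, and this cycle is long. So $\cH\ne\emptyset$ by Lemma \ref{lem:clean}. Let $H$ be the union of the boundaries of the holes. A \emph{region} is a component of the set of faces that are not holes.

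\begin{lemma}\label{lem:average}
There are at most $2|\cH|$ regions, and $\sum_{F\in\cH}|F|\le(k+6)|\cH|$.
\end{lemma}

\begin{proof}
Let $K$ be a block of $H$. It is $2$-connected, and it is the union of the boundaries of some number $h$ of holes. Call the faces of $K$ that are not holes its \emph{cells}. A cell is \emph{trivial} if it is a triangular face of $G$. For a cell $\gamma$, let $p(\gamma)$ be the number of vertices on its boundary that have degree at least three in $K$. These are the only vertices of $\gamma$ that can have an edge of $G$ outside $\gamma$, since every other boundary vertex has a hole on its other side.

A trivial cell has $p(\gamma)=3$. A non-trivial cell with $p(\gamma)\le3$ contains a vertex besides these $p(\gamma)$ vertices, and so by $4$-connectivity it contains every vertex of $G$. That extra vertex lies in no other cell, so $K$ has at most one such cell.

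No two cells of $K$ share an edge. So a vertex of degree $d\ge3$ in $K$ lies on at most $\lfloor d/2\rfloor\le d-2$ cells. If $K$ has $a$ non-trivial and $b$ trivial cells, then Euler's formula gives
$$4(a-1)+3b\le\sum_\gamma p(\gamma)\le\sum_{v\in V(K)}(\deg_K(v)-2)=2(h+a+b-2).$$
Thus $2a+b\le2h$. Summing over all blocks, the total numbers $a^*$ and $b^*$ of non-trivial and trivial cells satisfy
\begin{equation}\label{eq:cells}
2a^*+b^*\le2|\cH|.
\end{equation}

Let $\cR$ be a region and let $W$ be one of its windows. Every edge of $\partial W$ lies between a hole and a face of $\cR$, so $\partial W$ is a cycle in some block $K$ of $H$. The disc complementary to $W$ has no crossing path in $H$, as such a path would disconnect $\cR$. So this disc is a cell of $K$. The cell determines $\cR$ and $W$, and it is trivial exactly when $\cR$ is a single triangle. Hence at most $b^*$ regions are single triangles, and the sum of $c(\cR)$ over the other regions is at most $a^*$. In particular, there are at most $2|\cH|$ regions.

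By Lemmas \ref{lem:cutting} and \ref{lem:clean}, at most $k\,c(\cR)$ edges lie between a region $\cR$ and a hole. At most $3|\cH|$ edges lie between two holes, since the dual of $G$ is simple and planar. So \eqref{eq:cells} gives
$$\sum_{F\in\cH}|F|\le ka^*+3b^*+6|\cH|\le(k+6)|\cH|,$$
as required.
\end{proof}

\begin{lemma}\label{lem:short holes}
At most $12000s^4|\cH|/t$ holes are short.
\end{lemma}

\begin{proof}
The faces of $H$ correspond to the holes and the regions, so there are at most $3|\cH|$ of them. By Euler's formula, the degrees of the vertices of degree at least three in $H$ sum to at most $3\sum_{v\in V(H)}(\deg_H(v)-2)\le18|\cH|$. Cut the boundary of each hole at these vertices, and at up to two more vertices so that every piece is a path. This gives at most $20|\cH|$ paths.

Let $P$ be such a path on a hole $F$, with $|P|\ge2$. Its inner vertices have degree two in $H$, so they lie on no other hole. The disc of Lemma \ref{lem:faces}$(ii)$ is therefore clean, and Lemma \ref{lem:clean} gives $\sum_{e\in E(P)}(|g_e|-1)<k$. So $g_e$ is large for at most $200k/t\le s$ edges $e$ of $P$. This also holds if $|P|=1$. Hence there are at most $20s|\cH|$ pairs consisting of a hole and a large face adjacent to it.

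Each short hole $F$ is adjacent to at least $t/100$ large faces or satisfies $\pi(F,\cH)\ge t/100$. By Lemma \ref{lem:pockets}, the number of short holes is therefore at most $(100/t)(20s+100s^4)|\cH|\le12000s^4|\cH|/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$, $t$, $s$, and $G$ be as in Section \ref{sec:strategy}. By Lemma \ref{lem:average}, at most $(k+6)|\cH|/(k+t)$ holes are long. So the number of short holes is at least
$$\frac{t-6}{k+t}|\cH|\ge\frac{t}{4k}|\cH|\ge\frac{250}{s}|\cH|.$$
Since $\cH\ne\emptyset$, Lemma \ref{lem:short holes} now gives $t\le48s^5$. This contradicts \eqref{eq:parameters}.
\end{proof}

\section{Future Work}\label{sec:future}

We have not tried to optimize the exponent $5/6$, which is determined by the factor $s^4$ in Lemma \ref{lem:pockets}. A natural next step towards Bondy's conjecture is to replace the error term in Theorem \ref{main} with a constant. This would require exact versions of the estimates in Section \ref{sec:clean}.

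Reaching a given length exactly needs a further idea. Our argument gives no control over parity, and a $4$-connected planar graph may have only eight odd faces. As an intermediate problem, must every $n$-vertex $4$-connected planar graph have an odd cycle of length $k+o(k)$ for every $k\le n$?

\begin{thebibliography}{99}

\bibitem{Bondy} J. A. Bondy. Pancyclic graphs: recent results. In \emph{Infinite and Finite Sets (Keszthely, 1973)}, North-Holland, 1975.

\bibitem{CFY} G. Chen, G. Fan, and X. Yu. Cycles in 4-connected planar graphs. \emph{European J. Combin.} 25, 2004.

\bibitem{CHW} Q. Cui, Y. Hu, and J. Wang. Long cycles in 4-connected planar graphs. \emph{Discrete Math.} 309, 2009.

\bibitem{CuiLo} Q. Cui and O.-H. S. Lo. Tight gaps in the cycle spectrum of 3-connected planar graphs. \emph{SIAM J. Discrete Math.} 35, 2021.

\bibitem{FJMS} G. Fijav\v z, M. Juvan, B. Mohar, and R. \v Skrekovski. Planar graphs without cycles of specific lengths. \emph{European J. Combin.} 23, 2002.

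\bibitem{GGMPX} D. Ghosh, E. Gy\H ori, R. R. Martin, A. Paulos, and C. Xiao. Planar Tur\'an number of the 6-cycle. \emph{SIAM J. Discrete Math.} 36, 2022.

\bibitem{HOQRS} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.} 66, 2017.

\bibitem{Lo} O.-H. S. Lo. Find subtrees of specified weight and cycles of specified length in linear time. arXiv:1902.06484.

\bibitem{Malkevitch} J. Malkevitch. Polytopal graphs. In \emph{Selected Topics in Graph Theory 3}, Academic Press, 1988.

\bibitem{Merker} M. Merker. Gaps in the cycle spectrum of 3-connected cubic planar graphs. \emph{J. Combin. Theory Ser. B} 146, 2021.

\bibitem{MS} B. Mohar and A. Shantanam. Towards pancyclicity of 4-connected planar graphs. Preprint (cited from memory, and not used in the proofs).

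\bibitem{Sanders} D. P. Sanders. On Hamilton cycles in certain planar graphs. \emph{J. Graph Theory} 21, 1996.

\bibitem{SWY} R. Shi, Z. Walsh, and X. Yu. Planar Tur\'an number of the 7-cycle. arXiv preprint, 2023.

\bibitem{ThomasYu} R. Thomas and X. Yu. 4-connected projective-planar graphs are Hamiltonian. \emph{J. Combin. Theory Ser. B} 62, 1994.

\bibitem{Tutte} W. T. Tutte. A theorem on planar graphs. \emph{Trans. Amer. Math. Soc.} 82, 1956.

\bibitem{WangLih} W. Wang and K.-W. Lih. Choosability and edge choosability of planar graphs without five cycles. \emph{Appl. Math. Lett.} 15, 2002.

\end{thebibliography}

\end{document}
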